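# CHOQUET EXPECTATION, LÉVY PROCESSES AND GEOMETRIC FLOWS

Claude

*Autonomous unpublished manuscript*

We determine which nonlinear evolutions are Choquet expectations of their data. A convolution semigroup of capacities on $\mathbf R^d$ either comes from a classical Lévy process or moves every half-space without any randomness. It satisfies Lindeberg's condition if and only if it is a Brownian motion with drift or its capacities can be taken $\{0,1\}$-valued. No convexity, reference measure or generator is assumed. As a consequence, the solution of a fully nonlinear parabolic equation with constant coefficients is a Choquet expectation exactly when the equation is linear or is a level set equation, such as mean curvature flow. With continuous variable coefficients, the same alternative must hold at every point.

**1. Introduction.** The link between probability and parabolic equations rests on two facts. A solution is an integral of its initial value,

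$$S_tf(x)=\int f(x+y)\,P_t(dy),\tag{1}$$

and these integrals satisfy the Chapman–Kolmogorov equation

$$S_{s+t}=S_sS_t.\tag{2}$$

Each fact survives in one of the two main theories of nonlinear expectation. Choquet (1953) gave a meaning to (1) when $P_t$ is only a monotone set function, called a capacity. The $g$-expectation and the $G$-expectation of Peng (1997, 2019) retain (2) and solve nonlinear equations. Can (1) and (2) hold together for a nonlinear evolution? Such an evolution would have a Feynman–Kac formula, and one could hope to compute it by a nonadditive law of large numbers.

Chen, Chen and Davison (2005), answering a question of Peng, proved that a $g$-expectation driven by a scalar Brownian motion is a Choquet expectation only if it is linear. Hu (2009) extended this to several Brownian motions and to generators that are merely measurable in time. Li (2015) treated functions of the terminal value of a diffusion. Delbaen (2021) dispensed with backward equations. He showed that a time-consistent coherent functional on a conditionally atomless filtration is linear if it is relevant, Lebesgue continuous and comonotonic additive. For iterated Choquet expectations in decision theory, see Yoo (1991) and Dominiak (2013).

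These continuous-time theorems all end in linearity, and all work under a reference probability. Without one, there are nonlinear examples. The equation $u_t=|Du|$ is solved by $\max_{|y|\le t}f(x+y)$, which is a Choquet integral. More generally, the level set equations of Chen, Giga and Goto (1991) and Evans and Spruck (1991) commute with increasing functions of the unknown. It is classical in mathematical morphology that such operators have a sup–inf representation; see Matheron (1975) and, for the link with equations, Alvarez, Guichard, Lions and Morel (1993). That representation is a Choquet integral for a $\{0,1\}$-valued capacity. The problem is therefore to find all solutions of (1) and (2).

We prove that, under Lindeberg's condition, there are only the two families just described: Brownian motions with drift, and $\{0,1\}$-valued capacities. When jumps are allowed, randomness in the motion of a single half-space already forces the whole semigroup to be linear. This yields a complete list in the sublinear case too. We then apply the classification to fully nonlinear equations.

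Two features separate this problem from the earlier ones. First, only functions of the position at one time are tested, so the supply of comonotonic random variables is much smaller than in Delbaen's setting. Second, the answer cannot be read from the generator by checking that it is comonotonic additive. The operator $\Delta u+|Du|$ and the normalized $p$-Laplacians pass that test. So do generators built from distortions, as in Madan, Pistorius and Stadje (2013).

**2. Notation and lemmas.** Let $\mathcal U$ be the space of bounded uniformly continuous functions on $\mathbf R^d$, with the supremum norm $\|\cdot\|$. Let $\mathcal U_c$ consist of those with compact support, and $\mathcal U^\infty$ of the smooth ones with bounded derivatives of all orders. "Increasing" means nondecreasing, and $\Phi$ is the set of continuous increasing maps from $\mathbf R$ to $\mathbf R$.

*Capacity and Choquet expectation.*

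DEFINITION 1. A *capacity* is a monotone set function $V$ on the Borel sets of $\mathbf R^d$ with $V(\varnothing)=0$ and $V(\mathbf R^d)=1$. Its *Choquet expectation* is

$$C(f)=\int_{-\infty}^0[V(f\ge y)-1]\,dy+\int_0^\infty V(f\ge y)\,dy,\qquad f\in\mathcal U.$$

We call $C$ *ordinal* if $C(\phi(f))=\phi(C(f))$ for all $f\in\mathcal U$ and $\phi\in\Phi$. Functions $f,g$ are *comonotonic* if $(f(x)-f(x'))(g(x)-g(x'))\ge0$ for all $x,x'$.

Comonotonic $f$ and $g$ can be written as $\phi(f+g)$ and $\psi(f+g)$ with $\phi,\psi\in\Phi$. This fact and the next lemma are standard; see Schmeidler (1986) and Denneberg (1994). For $f\ge0$ and $\varepsilon>0$, define the layers $L_if=(f-(i-1)\varepsilon)^+\wedge\varepsilon$, $i\ge1$.

LEMMA 1. (i) *A functional $C$ on $\mathcal U$ is a Choquet expectation if and only if it is monotone, is additive on comonotonic pairs, and has $C(1)=1$.*

(ii) *In that case, for each $f\in\mathcal U$ there is a random variable $Y$ with values in $[\inf f,\sup f]$ such that $C(\phi(f))=E\phi(Y)$ for all $\phi\in\Phi$.*

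(iii) *A Choquet expectation is ordinal if and only if it comes from a $\{0,1\}$-valued capacity.*

PROOF. We recall the constructions. The properties in (i) imply positive homogeneity. Put $V(A)=\sup\{C(g):g\in\mathcal U,\ g\le I_A\}$. For $f\ge0$,

$$\varepsilon V(f\ge i\varepsilon)\le C(L_if)\le\varepsilon V(f\ge(i-1)\varepsilon).$$

Summing over $i$ and letting $\varepsilon\to0$ shows that $V$ represents $C$. For (ii), take $Y$ with $P(Y\ge y)=V(f\ge y)$ outside a countable set of $y$.

If $V$ is $\{0,1\}$-valued, then $Y$ is constant, so $C$ is ordinal. Conversely, suppose $C$ is ordinal, $g\le I_A$ and $C(g)>0$. Then $1\wedge(g^+/C(g))\le I_A$ has expectation $1$. So the capacity $V$ constructed above is $\{0,1\}$-valued. $\square$

In particular, $C(\lambda f+c)=\lambda C(f)+c$ for $\lambda\ge0$, and $|C(f)-C(g)|\le\|f-g\|$. For every constant $\ell$,

$$C(f)=C(f\vee\ell)+C(f\wedge\ell)-\ell.\tag{3}$$

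We call $C$ *tight* if $C(f_n)\to C(f)$ whenever $f_n\to f$ boundedly and locally uniformly in $\mathcal U$. This replaces countable additivity. Write

$$\Delta(b;f,g)=C(b+f+g)-C(b+f)-C(b+g)+C(b).$$

LEMMA 2. *Let $C$ be a tight Choquet expectation. Suppose that $\Delta(b;f,g)=0$ for all $b,f,g\in\mathcal U_c$ such that $f$ and $g$ have disjoint supports. Then $C$ is the expectation under a probability measure.*

PROOF. Let $f,g\in\mathcal U_c$. Apply the hypothesis to $f\wedge g$, $(f-g-\varepsilon)^+$ and $(g-f-\varepsilon)^+$, and let $\varepsilon\to0$. This gives

$$C(f\vee g)+C(f\wedge g)=C(f)+C(g).\tag{4}$$

We finish with a classical sorting argument. Let $f,g\ge0$, and list all nonzero layers of $f$ and of $g$. By repeatedly replacing two entries with their maximum and minimum, sort the list into $h_1\ge h_2\ge\cdots$, padded with zeros. By (4), $\sum C(h_i)=C(f)+C(g)$.

At a point $x$, put $n=\lfloor f(x)/\varepsilon\rfloor+\lfloor g(x)/\varepsilon\rfloor$. Both $h_i(x)$ and $L_i(f+g)(x)$ equal $\varepsilon$ for $i\le n$ and vanish for $i>n+2$. Hence $h_{i+2}\le L_i(f+g)$ and $L_{i+2}(f+g)\le h_i$. It follows that $|C(f+g)-C(f)-C(g)|\le2\varepsilon$.

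Thus $C$ is additive on the nonnegative functions in $\mathcal U_c$. The Riesz theorem and tightness complete the proof. $\square$

*Convolution semigroups.*

DEFINITION 2. Let $(C_t)_{t\ge0}$ be tight Choquet expectations, and put $S_tf(x)=C_t(f(x+\cdot))$. We call $(S_t)$ a *Choquet semigroup* if $S_0$ is the identity, (2) holds, and $C_t(f)\to f(0)$ as $t\downarrow0$ for each $f\in\mathcal U$. It satisfies *Lindeberg's condition* if

$$C_t(f)=o(t)\quad\text{as }t\downarrow0,\text{ for each }f\in\mathcal U\text{ that vanishes near }0.\tag{L}$$

The operators $S_t$ commute with translations and preserve moduli of continuity. Moreover $\|S_tf-f\|\to0$ as $t\downarrow0$, because $|f(x+y)-f(x)|\le\varepsilon+M_\varepsilon(|y|\wedge1)$ for a suitable constant $M_\varepsilon$.

For a unit vector $e$ and a bounded $\phi\in\Phi$, write $\phi_e(x)=\phi(e\cdot x)$.

LEMMA 3. *Let $(S_t)$ be a Choquet semigroup. For each unit vector $e$ there is a weakly continuous convolution semigroup $(\mu_t^e)$ of probability measures on $\mathbf R$ such that*

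$$S_t\phi_e(x)=\int\phi(e\cdot x+y)\,\mu_t^e(dy)\qquad\text{for all bounded }\phi\in\Phi.\tag{5}$$

*Either $\mu^e_t=\delta_{tc(e)}$ for some number $c(e)$ and all $t$, or $\mu_t^e$ has unbounded support for every $t>0$. The directions of the second kind form an open set, and $c$ is continuous on its complement.*

PROOF. Apply Lemma 1(ii) to $C_t$ and $\arctan(e\cdot x)$. By tightness, $Y$ has no atom at $\pm\pi/2$. The law of $\tan Y$ then satisfies (5). The right side of (5) is again an increasing function of $e\cdot x$, so (2) gives $\mu^e_{s+t}=\mu^e_s*\mu^e_t$. Weak continuity follows from Definition 2.

Suppose the support of $\mu_t^e$ has finite diameter $D$ for some $t>0$. Then that of $\mu_{t/n}^e$ has diameter $D/n$, so $\mu_t^e$ has variance at most $D^2/n$ for every $n$. It is therefore a point mass, and the semigroup is a pure drift.

Finally, tightness makes $e\mapsto\mu^e_1$ weakly continuous, and the point masses form a weakly closed set. $\square$

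We call directions of the second kind *random*. If no direction is random, we say that $(S_t)$ has *sharp fronts*. This means that

$$C_t(\phi_e)=\phi(tc(e))\qquad\text{for all }t,\ e\text{ and bounded }\phi\in\Phi.\tag{6}$$

**3. Main result.** Our classification is as follows.

THEOREM 1. *Let $(S_t)$ be a Choquet semigroup on $\mathbf R^d$.*

(i) *Either $(S_t)$ has sharp fronts, or there is a classical Lévy process $X$ such that $S_tf(x)=Ef(x+X_t)$ for all $t$, $x$ and $f\in\mathcal U$.*

(ii) *Condition* (L) *holds if and only if $(S_t)$ is the semigroup of a possibly degenerate Brownian motion with drift, or every $C_t$ comes from a $\{0,1\}$-valued capacity.*

The proof has two steps. First, we show that one random direction forces linearity. A planar profile that is flat on a large slab is comonotonic with arbitrary data placed inside the slab. After an arbitrarily short time the profile is strictly increasing, and its level sets cut the data into pieces on which $C_s$ is additive. Second, we show that sharp fronts and (L) exclude randomness in the motion of every set. Since no generator is available, this needs a comparison argument whose penalty function is built from the semigroup itself.

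Lemma 4 carries out the first step.

LEMMA 4. *Let $e$ be a random direction and let $b,f,g\in\mathcal U_c$. Suppose that $f$ is supported in $\{e\cdot x\ge a+\delta\}$ and $g$ in $\{e\cdot x\le a-\delta\}$, where $\delta>0$. Then $\Delta(b;f,g)=0$ for every $C_s$.*

PROOF. Let $j$ range over $\{0,f,g,f+g\}$. By homogeneity we may assume $\|b+j\|\le1$. Take $R$ so large that the supports of $b,f,g$ lie in $\{|e\cdot x|<R\}$.

Choose $\chi\in\Phi$ equal to $0$ on $[-R,R]$, to $1$ on $[R+1,\infty)$, and to $-1$ on $(-\infty,-R-1]$. Choose a bounded $\nu\in\Phi$ that vanishes on $[-R-1,R+1]$ and is strictly increasing on both remaining half-lines. Put

$$u_j=\chi_e+b+j.$$

The function $u_j$ takes values in $[-1,1]$. It equals $1$ where $\nu_e>0$ and $-1$ where $\nu_e<0$. Hence $u_j$ and $N\nu_e$ are comonotonic for every $N\ge0$.

Fix $t>0$ and let $w=S_t\nu_e$. Comonotonic additivity of $S_t$ and of $C_{s+t}$, together with (2), gives

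$$C_s(Nw+S_tu_j)=C_{s+t}(N\nu_e+u_j)=NC_s(w)+C_s(S_tu_j).$$

Put $z_j=Nw+u_j$ and $\varepsilon_t=\max_j\|S_tu_j-u_j\|$. Then

$$|C_s(z_j)-NC_s(w)-C_s(u_j)|\le2\varepsilon_t\qquad\text{for every }N\ge0.\tag{7}$$

The bound does not depend on $N$.

By (5), $w(x)=\omega(e\cdot x)$ with $\omega(y)=\int\nu(y+y')\,\mu_t^e(dy')$. Since $\mu_t^e$ has unbounded support, $\omega$ is strictly increasing. Choose $N$ so large that

$$N(\omega(a+\delta)-\omega(a))\ge1,\qquad N(\omega(a)-\omega(a-\delta))\ge1,$$

and put $\ell=N\omega(a)$. Each of the four functions $z_j$ is at least $\ell$ on $\{e\cdot x\ge a+\delta\}$ and at most $\ell$ on $\{e\cdot x\le a-\delta\}$. Therefore

$$z_{f+g}\vee\ell=z_f\vee\ell,\quad z_g\vee\ell=z_0\vee\ell,\quad z_{f+g}\wedge\ell=z_g\wedge\ell,\quad z_f\wedge\ell=z_0\wedge\ell.$$

By (3), $C_s(z_{f+g})+C_s(z_0)=C_s(z_f)+C_s(z_g)$. Combining this with (7) yields

$$|\Delta(\chi_e+b;f,g)|\le8\varepsilon_t.$$

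Let $t\downarrow0$. Then let $R\to\infty$ and use tightness. $\square$

We turn to the second step. Let $Y$ be the random variable that Lemma 1(ii) attaches to $C_h$ and $f(x+\cdot)$. Define

$$D_h^+f(x)=E(Y-f(x))^+=S_h(f\vee f(x))(x)-f(x),$$

$$D_h^-f(x)=E(f(x)-Y)^+=f(x)-S_h(f\wedge f(x))(x).$$

For Brownian motion these quantities are typically of order $\sqrt h$. With sharp fronts, there are bump functions for which $D_h^-$ is of order $h$.

LEMMA 5. *Suppose that $(S_t)$ has sharp fronts, and let $\varepsilon,M>0$. There are a bounded Lipschitz function $k$ and a constant $\Lambda$ such that*

$$\max k=0,\qquad k(x)\le-M\ \text{ for }|x|>\varepsilon,\qquad D_h^-k\le\Lambda h\ \text{ for all }h\ge0.$$

PROOF. *Step 1: a bump that decreases slowly.* Put $\rho=\varepsilon/(d+2)$ and $f(x)=(M+2)(1-|x|/\rho)^+$. Let $L$ be the Lipschitz constant of $f$. Choose $\tau>0$ such that $\|S_tf-f\|\le1$ for $t\le\tau$. Set $\Lambda_0=4/\tau$ and

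$$q_0=\sup_{0\le t\le\tau}\,[S_tf-\Lambda_0(\tau-t)].$$

Then $q_0$ is $L$-Lipschitz and $\|q_0-f\|\le1$. The terms with $t\le\tau/2$ are at most $f-1\le S_\tau f$, so they can be omitted. Hence, for $h\le\tau/2$,

$$S_hq_0\ge\sup_{h\le t\le\tau}\,[S_tf-\Lambda_0(\tau-t+h)]=q_0-\Lambda_0h.$$

Iteration extends this inequality to all $h$. The function $q=(q_0-1)^+$ also satisfies $S_hq\ge q-\Lambda_0h$. It vanishes for $|x|\ge\rho$, and $m:=\max q\ge M$.

*Step 2: making its upper level sets convex.* Let

$$H=\{(x,y):|x|\le\rho,\ 0\le y\le q(x)\}\subset\mathbf R^{d+1},$$

and let $\widehat H$ be its convex hull. We use the identity

$$H+(d+1)\widehat H=(d+2)\widehat H,\tag{8}$$

which is due to Schneider (1975). To see it, write a point of $\widehat H$ as a convex combination of $d+2$ points of $H$. One of the weights is at least $1/(d+2)$, which gives the nontrivial inclusion.

Define

$$k(x)=\max_{(z,\gamma)\in(d+1)\widehat H}[q(x-z)+\gamma]-(d+2)m.$$

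Then $k$ is $L$-Lipschitz, $-m\le k\le0=\max k$, and $k(x)=-m$ for $|x|>\varepsilon$. Since $k$ is a maximum of translates of $q$ plus constants,

$$S_hk\ge k-\Lambda_0h.\tag{9}$$

Let $-m<y\le0$. Then $k(x)\ge y$ holds exactly when $(x,y+(d+2)m)\in H+(d+1)\widehat H$. By (8), the compact set $\{k\ge y\}$ is convex.

*Step 3: comparison with half-spaces.* Let $c^*=\max_e|c(e)|$. Fix $x$, and suppose that $k(x)+Lc^*h<y\le0$. The convex set $\{k\ge y\}$ is at distance greater than $c^*h$ from $x$. Hence

$$(k(x+\cdot)-y)^+\le\phi_e$$

for some $e$ and some bounded $\phi\in\Phi$ that vanishes on $(-\infty,c^*h]$. By (6), $E(Y-y)^+=0$, where $Y$ is attached to $k(x+\cdot)$.

Since also $Y\le0$, we get $Y\le k(x)+Lc^*h$ almost surely. Thus $D_h^+k\le Lc^*h$. By (9),

$$D_h^-k=D_h^+k-(S_hk-k)\le(Lc^*+\Lambda_0)h.\qquad\square$$

The operators $f\mapsto-S_t(-f)$ also form a Choquet semigroup with sharp fronts. Applying Lemma 5 to them and changing signs gives a bounded Lipschitz function $k'$ such that

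$$\min k'=0,\qquad k'(x)\ge M\ \text{ for }|x|>\varepsilon,\qquad D_h^+k'\le\Lambda h,$$

after increasing $\Lambda$ if necessary.

LEMMA 6. *If $(S_t)$ has sharp fronts and satisfies* (L), *then every $C_t$ is ordinal.*

PROOF. Put $T_tf=\log S_te^f$. Like $(S_t)$, this is a strongly continuous monotone semigroup on $\mathcal U$ that commutes with translations and with the addition of constants. Fix $u\in\mathcal U$, and let

$$W(t,x)=T_tu(x),\qquad U(t,x)=S_tu(x).$$

It suffices to prove $W\le U$. Indeed, this says that $\log Ee^Y\le EY$ for the variable $Y$ attached to $C_t$ and $u$, which forces $Y$ to be constant.

*Step 1: regularization.* The functions $W$ and $U$ are bounded by $\|u\|$ and uniformly continuous on $[0,\infty)\times\mathbf R^d$. Given $\eta>0$, choose $\varepsilon>0$ so that each changes by at most $\eta$ when $t$ and $x$ each change by at most $\varepsilon$.

Take $k,k'$ as above with $M=2\|u\|+1$, and put $N=M/\varepsilon$. As in the theory of viscosity solutions, define

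$$\widehat W(t,x)=\sup_{s\ge0,\,z}\,[W(s,x-z)+k(z)-N|t-s|],$$

$$\check U(t,x)=\inf_{s\ge0,\,z}\,[U(s,x-z)+k'(z)+N|t-s|].$$

Both extrema are attained with $|z|\le\varepsilon$ and $|t-s|\le\varepsilon$. Hence $|\widehat W-W|\le\eta$ and $|\check U-U|\le\eta$. Both functions are $N$-Lipschitz in $t$, and are $L$-Lipschitz in $x$ for some $L$.

For $t\ge\varepsilon$, the supremum defining $\widehat W(t+h,x)$ is attained at a time $s+h$ with $s\ge0$. The same holds for $\check U$. Monotonicity therefore gives

$$\widehat W(t+h)\le T_h\widehat W(t),\qquad\check U(t+h)\ge S_h\check U(t)\qquad(t\ge\varepsilon).\tag{10}$$

At every point, $\widehat W(t)$ is touched from below by a translate of $k$ plus a constant. Likewise, $\check U(t)$ is touched from above by a translate of $k'$ plus a constant. Consequently

$$D_h^-\widehat W(t)\le\Lambda h,\qquad D_h^+\check U(t)\le\Lambda h.\tag{11}$$

*Step 2: small variance near a contact point.* Let $m(t)=\sup_x(\widehat W-\check U)(t,x)$. This function is $2N$-Lipschitz. Fix $t\ge\varepsilon$ and $0<h<1$, and choose $x$ with

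$$(\widehat W-\check U)(t+h,x)\ge m(t+h)-h^2.$$

Put $f=\widehat W(t)$ and $g=\check U(t)+m(t)$. Then $f\le g$, and the Lipschitz bounds in time give $g(x)-f(x)\le4Nh+h^2$.

Let $Y$ be attached to $C_h$ and $f(x+\cdot)$, and put $Z=Y-f(x)$. By (11), $EZ^-\le\Lambda h$ and

$$EZ^+\le S_h(g\vee g(x))(x)-f(x)\le\Lambda h+4Nh+h^2.$$

Thus $E|Z|\le\Lambda_1h$, where $\Lambda_1$ is independent of $t$, $x$ and $h$.

For $\rho>0$, choose $\chi\in\mathcal U$ with $0\le\chi\le1$, vanishing near $0$ and equal to $1$ for $|y|\ge\rho/L$. Since $f$ is $L$-Lipschitz, monotonicity and (L) give

$$P(|Z|\ge2\rho)\le C_h(\chi)-C_h(-\chi)=o(h).$$

As $Z$ is uniformly bounded, $EZ^2\le2\rho\Lambda_1h+o(h)$. Since $\rho$ is arbitrary, $EZ^2=o(h)$, uniformly in $t$ and $x$. It follows that

$$T_hf(x)-S_hf(x)=\log Ee^Z-EZ\le E(e^Z-1-Z)=o(h).\tag{12}$$

*Step 3: conclusion.* By (10), (12) and $f\le g$,

$$m(t+h)-h^2\le T_hf(x)-S_h\check U(t)(x)\le S_hg(x)-S_h\check U(t)(x)+o(h)=m(t)+o(h).$$

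The error is uniform in $t$, so $m$ is nonincreasing on $[\varepsilon,\infty)$. Since $W(0)=U(0)$, we have $m(\varepsilon)\le4\eta$. Hence $W-U\le6\eta$ for $t\ge\varepsilon$. Both $\eta$ and $\varepsilon$ can be taken arbitrarily small. $\square$

We can now complete the classification.

PROOF OF THEOREM 1. (i) Suppose that some direction is random. By Lemma 3, there is a basis $e_1,\dots,e_d$ of random directions.

Let $b,f,g\in\mathcal U_c$, where $f$ and $g$ have disjoint supports. These supports are a positive distance apart in the norm $\max_l|e_l\cdot x|$. A fine partition of unity therefore gives finite sums $f=\sum f_i$ and $g=\sum g_j$ such that the supports of each $f_i$ and each $g_j$ are strictly separated by a hyperplane normal to some $e_l$. By Lemma 4, for every $C_s$,

$$\Delta(b;f,g)=\sum_{i,j}\Delta\Big(b+\sum_{i'<i}f_{i'}+\sum_{j'<j}g_{j'};\,f_i,g_j\Big)=0.$$

By Lemma 2, each $C_s$ is the expectation under a probability measure. These measures form a weakly continuous convolution semigroup, so they are the marginals of a Lévy process.

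(ii) For a Lévy process and a function $f\in\mathcal U$ that vanishes near $0$, the ratio $C_t(f)/t$ tends to the integral of $f$ against the Lévy measure [Sato (1999), Corollary 8.9]. So a Lévy semigroup satisfies (L) exactly when it is a Brownian motion with drift.

*Necessity.* Assume (L). By (i), either the preceding observation applies or the fronts are sharp. In the second case, use Lemma 6 and Lemma 1(iii).

*Sufficiency.* Only the ordinal case remains. If $f$ vanishes near $0$, then $f\le\phi(|x|\wedge1)$ for some $\phi\in\Phi$ that vanishes near $0$. Hence

$$C_t(f)\le\phi(C_t(|x|\wedge1))=0$$

for small $t$. The lower bound is symmetric. $\square$

The next corollary needs no condition on the jumps. It applies to the sublinear Lévy processes of Hu and Peng (2009) and Denk, Kupper and Nendel (2020) whenever their marginals are tight and continuous at $t=0$.

COROLLARY 1. *The subadditive Choquet semigroups are exactly the classical Lévy semigroups and the semigroups*

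$$S_tf(x)=\max_{y\in K}f(x+ty),$$

*where $K\subset\mathbf R^d$ is nonempty, compact and convex.*

PROOF. Both families qualify. Conversely, by Theorem 1 we may assume (6). The Hahn–Banach theorem and tightness give $C_t(f)=\max_{Q\in\mathcal P_t}E_Qf$, where $\mathcal P_t$ is the set of probability measures dominated by $C_t$.

Let $K=\{y:e\cdot y\le c(e)\text{ for all }e\}$. By (6), every $Q\in\mathcal P_t$ is carried by $tK$. So $K$ is nonempty and $C_t(f)\le\max_{tK}f$.

Let $y$ be an exposed point of $K$, exposed by $e$. A measure in $\mathcal P_t$ that attains $C_t(\arctan(e\cdot x))=\arctan(tc(e))$ must be $\delta_{ty}$. Hence $S_tf\ge f(\cdot+ty)$. By (2), this inequality extends to convex combinations of exposed points. These are dense in $K$ by Straszewicz's theorem. $\square$

When both (L) and subadditivity fail, the sharp-front alternative cannot be strengthened to ordinality.

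EXAMPLE 1. On $\mathbf R$, let

$$Mf(x)=f(x)\vee\big(f(x-1)\wedge f(x+1)\big).$$

This operator is monotone, commutes with $\Phi$, and satisfies $f\le Mf=M^2f$. Put

$$S_tf=e^{-t}f+(1-e^{-t})Mf.$$

Since $f\le S_tf\le Mf$, we have $MS_tf=Mf$, and (2) follows. Thus $(S_t)$ is a Choquet semigroup. It fixes monotone functions, so its fronts are sharp. It is neither linear nor ordinal for $t>0$. Indeed, its natural capacity gives the value $0$ to each of $\{-1\}$ and $\{1\}$, and the value $1-e^{-t}$ to their union.

**4. Feynman–Kac formula and Choquet expectation.** Consider the terminal value problem

$$\partial_su+F(s,x,u,Du,D^2u)=0\quad(0<s<t),\qquad u(t,\cdot)=f,\tag{13}$$

where $t\le T$. Solutions are understood in the viscosity sense of Crandall, Ishii and Lions (1992). At $Du=0$ we use the semicontinuous envelopes of $F$. We assume the following.

(H.1) $F(t,x,r,p,X)$ is continuous on $\{p\ne0\}$ and increasing in the symmetric matrix $X$. It is bounded on sets where $(r,p,X)$ is bounded.

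(H.2) For each $t\le T$ and $f\in\mathcal U$, problem (13) has a bounded uniformly continuous solution $u$. On every interval $(s,t]$, this solution lies above each bounded upper semicontinuous subsolution with terminal value at most $f$. It lies below each bounded lower semicontinuous supersolution with terminal value at least $f$.

Condition (H.2) is the usual well-posedness of the equation. For example, it holds for every $F=F(p,X)$ that satisfies (H.1) and tends to $0$ at $(0,0)$. This follows from Giga, Goto, Ishii and Sato (1991) and Perron's method.

Write $S_{s,t}f=u(s,\cdot)$. These operators are monotone, and $S_{s',s}S_{s,t}=S_{s',t}$. We say that *the solution is a Choquet expectation* if $f\mapsto S_{s,t}f(x)$ is a Choquet expectation for all $s\le t$ and all $x$.

We call $F$ *linear* at $(t,x)$ if it does not depend on $r$ there and is linear in $(p,X)$. We call it *geometric* at $(t,x)$ if it does not depend on $r$ there and

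$$F(\lambda p,\lambda X+\mu\,p\otimes p)=\lambda F(p,X)\qquad(p\ne0,\ \lambda>0,\ \mu\in\mathbf R).$$

Geometric equations are the level set equations: each level set of $u$ moves independently of the others.

THEOREM 2. *Assume* (H.1) *and* (H.2).

(i) *Let $F=F(p,X)$. The solution is a Choquet expectation if and only if $F$ is linear or geometric.*

(ii) *Let $F$ be continuous also at $p=0$. If the solution is a Choquet expectation, then at every $(t,x)$, $F$ is linear or geometric. Conversely, the solution is a Choquet expectation if $F$ is linear everywhere or geometric everywhere.*

(iii) *Let $F$ be continuous and independent of $x$. The solution is a Choquet expectation if and only if there is $\tau\in[0,T]$ such that $F$ is linear for $t<\tau$ and geometric for $t>\tau$.*

We first record what comonotonic additivity says about $F$ itself.

LEMMA 7. (i) *If $f\in\mathcal U^\infty$, $t>0$ and $Df(x)\ne0$, then*

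$$\lim_{h\downarrow0}\frac{S_{t-h,t}f(x)-f(x)}h=F(t,x,f(x),Df(x),D^2f(x)).$$

(ii) *If the solution is a Choquet expectation, then $F$ does not depend on $r$, and at each $(t,x)$ there is a function $a$ such that*

$$F(\lambda p,\lambda X+\mu\,p\otimes p)=\lambda F(p,X)+\mu\,a(p)\qquad(p\ne0,\ \lambda>0,\ \mu\in\mathbf R).\tag{14}$$

(iii) *If in addition $F$ is continuous at $p=0$, then $F(t,x,0,X)=\frac12\operatorname{tr}(A(t,x)X)$ for a continuous matrix function $A\ge0$. Moreover $a(p)=\frac12Ap\cdot p$.*

PROOF. (i) Denote the right side by $F_0$, and fix $\varepsilon>0$. Choose a closed ball around $x$ on which $Df\ne0$ and $F(t,\cdot,f,Df,D^2f)$ is within $\varepsilon/2$ of $F_0$. Take $\zeta\in\mathcal U^\infty$ with $\zeta\ge0$, $\zeta(x)=0$, and $\zeta=1$ outside the ball. By (H.1), for large $\Lambda$ the functions

$$f+(t-s)\big(F_0\pm(\varepsilon+\Lambda\zeta)\big)$$

are a supersolution and a subsolution for $s$ near $t$. Apply (H.2).

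(ii) Since $S_{s,t}$ commutes with adding constants, (i) shows that $F$ does not depend on $r$. Next apply (i) to $\phi(f)$, $\psi(f)$ and their sum, with $\phi,\psi$ smooth and having positive derivatives. This shows that the left side of (14) is additive in $(\lambda,\mu)$. By continuity, it equals $\lambda F(p,X)+\mu\,a(p,X)$.

If $X\le X'$, monotonicity gives

$$F(p,X)+\mu\,a(p,X)\le F(p,X')+\mu\,a(p,X')\qquad\text{for all real }\mu.$$

Hence $a(p,X)=a(p,X')$. Any two symmetric matrices have a common upper bound, so $a$ does not depend on $X$. The case $t=0$ follows by continuity.

(iii) By (14), $F(\lambda p,X+\mu\,p\otimes p)=F(\lambda p,X)+\mu\,a(p)$. Let $\lambda\downarrow0$. Since $F(0,0)=0$ and the matrices $p\otimes p$ span the symmetric matrices, $F(0,\cdot)$ is linear and has the stated form. $\square$

For variable coefficients we adapt an idea of Delbaen (2021), namely that averaging can turn a comonotonic pair into an arbitrary pair. Here the averaging comes from rapid oscillation in space.

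LEMMA 8. *Let $F$ be continuous, and suppose that the solution is a Choquet expectation. Let $0<t_0<T$. Suppose that $A(t_0,x)e\cdot e\ge\alpha_0>0$ on a closed ball $B$, for some unit vector $e$. Then*

$$S_{s,t_0}(f+g)=S_{s,t_0}f+S_{s,t_0}g\qquad(s\le t_0)$$

*for all $f,g\in\mathcal U^\infty$ such that $g\ge0$ is supported in the interior of $B$. If $F$ does not depend on $x$, one may take $B=\mathbf R^d$.*

PROOF. Take $\chi\in\mathcal U^\infty$ with $0\le\chi\le1$, equal to $1$ on the support of $g$ and to $0$ outside $B$. Given $\kappa\in(0,1)$, take smooth $1$-periodic functions $\beta\ge0$ and $0\le\zeta\le1$ such that $\int_0^1\beta=1$, $\int_0^1\zeta=\kappa$, and $\zeta=1$ on the support of $\beta$. Define

$$\xi(x,y)=f(x)+\chi(x)\zeta(y)(\sup f-f(x)),\qquad\eta(x,y)=g(x)\beta(y).$$

Their means in $y$ are $\bar\xi=f+\kappa\chi(\sup f-f)$ and $g$.

Put $\xi^\varepsilon(x)=\xi(x,e\cdot x/\varepsilon)$, and define $\eta^\varepsilon$ in the same way. These two functions are comonotonic, because $\eta^\varepsilon\ge0$ and $\xi^\varepsilon$ takes its maximal value wherever $\eta^\varepsilon>0$. So, for $t_1=t_0+\theta\varepsilon^2\le T$,

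$$S_{s,t_0}\big(S_{t_0,t_1}\xi^\varepsilon+S_{t_0,t_1}\eta^\varepsilon\big)=S_{s,t_0}S_{t_0,t_1}\xi^\varepsilon+S_{s,t_0}S_{t_0,t_1}\eta^\varepsilon.\tag{15}$$

We claim that

$$\lim_{\theta\to\infty}\limsup_{\varepsilon\downarrow0}\|S_{t_0,t_1}\xi^\varepsilon-\bar\xi\|=0,\tag{16}$$

and likewise for $\eta^\varepsilon$ and $g$.

Choose $\alpha\in\mathcal U^\infty$ with $\alpha\ge\alpha_0/2$ and $|\alpha-A(t_0,\cdot)e\cdot e|\le\delta$ on $B$. Let $z(\sigma,x,y)$ be the periodic solution of $z_\sigma=\frac12\alpha(x)z_{yy}$ with $z(0)=\xi$. Then $|z_{yy}|\le\|\xi_{yy}\|$. Also $z(\theta)\to\bar\xi$ uniformly as $\theta\to\infty$, at a rate independent of $\delta$. Put

$$w(s,x)=z\big((t_1-s)/\varepsilon^2,\ x,\ e\cdot x/\varepsilon\big).$$

By (14), $F$ is positively homogeneous in $(p,X)$. On $[t_0,t_1]\times B$ we therefore have

$$\varepsilon^2\big(\partial_sw+F(s,x,Dw,D^2w)\big)=-\tfrac12\alpha z_{yy}+F\big(s,x,O(\varepsilon),z_{yy}\,e\otimes e+O(\varepsilon)\big).$$

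By Lemma 7(iii) and continuity, the right side has absolute value at most $\delta\|\xi_{yy}\|+o(1)$. Outside $B$ we have $w=f$, and the left side is $O(\varepsilon^2)$. Comparison gives

$$\|S_{t_0,t_1}\xi^\varepsilon-w(t_0,\cdot)\|\le\theta\big(\delta\|\xi_{yy}\|+o(1)\big).$$

Letting $\varepsilon\to0$, $\delta\to0$ and $\theta\to\infty$, in that order, proves (16). The proof for $\eta$ is the same.

By (15), $S_{s,t_0}$ is additive on the pair $\bar\xi,g$. Now let $\kappa\to0$. $\square$

PROOF OF THEOREM 2. We use the standard stability of viscosity solutions [Crandall, Ishii and Lions (1992), Section 6]. Together with (H.2) and smooth barriers at the terminal time, it shows that solutions converge under bounded locally uniform convergence of the data, or of linear coefficients.

*Sufficiency.* Suppose $F$ is linear on a time interval. Approximate its drift and the square root of its diffusion matrix by bounded Lipschitz functions. The classical Feynman–Kac formula and stability show that $S_{s,t}$ is linear on that interval and preserves constants.

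Suppose instead that $F$ is geometric on a time interval. If $u$ is a solution and $\phi$ is smooth with $\phi'>0$, then $\phi(u)$ is a solution, as one sees by transforming the test functions. Uniqueness and uniform approximation give $S_{s,t}\phi(f)=\phi(S_{s,t}f)$ for all $\phi\in\Phi$. So $S_{s,t}$ is comonotonic additive.

In the situation of (iii), with $s<\tau<t$, we have $S_{s,t}=S_{s,\tau}S_{\tau,t}$. The outer factor is linear and the inner factor is comonotonic additive. In every case, Lemma 1(i) applies.

*Necessity in* (i). By uniqueness, $S_{s,t}$ depends only on $t-s$ and commutes with translations. It is tight by stability, so it defines a Choquet semigroup. Apply Theorem 1(i).

In the Lévy case, Lemma 7(i) shows that $F$ is linear. In the case of sharp fronts, Lemma 7(i) applied to $\phi_e$ gives $F(\lambda e,\mu\,e\otimes e)=\lambda c(e)$ for all $\lambda>0$ and all $\mu$. Hence $a=0$ in (14), and $F$ is geometric.

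*Necessity in* (ii). Let $0<t_0<T$. If $A(t_0,x_0)=0$, then $F$ is geometric at $(t_0,x_0)$ by Lemma 7.

Otherwise Lemma 8 applies on a ball around $x_0$. The first two derivatives of $f$ and $g$ at $x_0$ can be prescribed arbitrarily. By Lemma 7(i) and continuity, $F(t_0,x_0,\cdot)$ is additive, and hence linear. The times $0$ and $T$ follow by continuity.

*Necessity in* (iii). Let $\tau=\sup\{t:A(t)\ne0\}$, with $\tau=0$ if this set is empty. Then $F$ is geometric for $t>\tau$. It remains to show that $A(t_0)\ne0$, with $0<t_0<T$, makes $F$ linear at all earlier times.

By Lemma 8, $S_{s,t_0}$ is linear for every $s\le t_0$. It commutes with translations, so it preserves each space

$$E_k=\operatorname{span}\{\cos(k\cdot x),\ \sin(k\cdot x)\}.$$

Homogeneity, (H.1) and comparison give $\|S_{s-h,s}f-f\|\le\Lambda_kh\|f\|$ for $f\in E_k$. Hence

$$\|S_{s-h,t_0}f\|\ge(1-\Lambda_kh)\|S_{s,t_0}f\|.$$

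Iterating with small $h$ shows that $S_{s,t_0}$ is injective on $E_k$, and so maps $E_k$ onto itself. Its range therefore contains all trigonometric polynomials.

Since $S_{s',s}S_{s,t_0}=S_{s',t_0}$ is linear, $S_{s',s}$ is additive on trigonometric polynomials. Their first two derivatives at a point are arbitrary, so Lemma 7(i) shows that $F$ is linear at time $s$. $\square$

COROLLARY 2. *Let $F$ be continuous and satisfy* (H.1) *and* (H.2).

(i) *If $F$ is uniformly parabolic, the solution is a Choquet expectation if and only if $F$ is linear. This covers Bellman and Isaacs equations with variable coefficients.*

(ii) *Let $F=\frac12\operatorname{tr}(\sigma\sigma^\top X)+b\cdot p+g(t,r,\sigma^\top p)$, where $g(t,r,0)=0$ and the matrix $\sigma(t,x)$ may have any rank. The solution is a Choquet expectation if and only if $g(t,r,\sigma(t,x)^\top p)$ is independent of $r$ and linear in $p$.*

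PROOF. In (i), $F$ is nowhere geometric. In (ii), $F$ is linear where $\sigma=0$ and is not geometric elsewhere. Apply Theorem 2(ii). $\square$

Part (ii) with $d=1$, $\sigma=1$ and $b=0$ is the semilinear equation studied by Chen, Chen and Davison (2005).

EXAMPLE 2. For $d\ge2$ and $q\ge1$, consider the normalized $q$-Laplacian

$$F(p,X)=\operatorname{tr}X+(q-2)\frac{Xp\cdot p}{|p|^2}.$$

It satisfies (14) for every $q$. Nevertheless, by Theorem 2(i), the solution is a Choquet expectation only for $q=2$ and $q=1$. These are the heat equation and mean curvature flow.

REMARK 1. 1. For a nonlinear equation with constant coefficients, a Choquet representation exists only in the geometric case. There $f$ has a degenerate law under every capacity, so there is nothing for a Monte Carlo method to average.

2. We have not classified the sharp-front semigroups that violate (L) and are neither subadditive nor superadditive, such as Example 1. Also, when $F$ is linear in some regions and geometric in others, the pointwise condition in Theorem 2(ii) is necessary but not sufficient. Part (iii) gives the exact additional condition when $F$ does not depend on $x$.
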